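\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\Man}{\mathbb{M}}
\newcommand{\sMan}{\mathrm{s}\mathbb{M}}
\newcommand{\gMan}{\mathrm{g}\mathbb{M}}

\begin{document}
\title{Without choice, the mantle need not be a model of set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The mantle without choice}
\institute{}
\maketitle

\begin{abstract}
The \emph{mantle} of a universe of set theory is the intersection of its
grounds. Usuba proved that the mantle of a model of $\ZFC$ is a model of
$\ZFC$, and asked whether the mantle and the \emph{symmetric mantle} of a model
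of $\ZF$ are models of $\ZF$. We answer both questions negatively: there is a
model of $\ZF$ with uniformly definable grounds in which both classes fail power
set and $\Sigma_1$-separation. We also show that without choice the mantle is
not invariant under forcing, and that the symmetric mantle can differ from the
mantle as well as from the generic mantle.
\end{abstract}

\section{Introduction}

\subsection{The mantle}

Set-theoretic geology \cite{Reitz,FHR} reverses the usual direction of forcing.
It starts from a universe and studies the \emph{grounds}, the inner models over
which that universe is generic. Their intersection is the \emph{mantle}. For
about a decade, the central problem of the subject was whether the mantle is a
model of set theory at all. Usuba \cite{UsubaDDG} proved in $\ZFC$ that it is.
Forcing does not depend on the axiom of choice, however, and when he went on to
develop geology in $\ZF$, the problem returned:

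\begin{quote}
Is the mantle a model of $\ZF$ or $\ZFC$? (T.~Usuba, \cite[\S\,5]{UsubaLS})
\end{quote}

He later asked whether $\ZF$ holds in the \emph{symmetric mantle}, which is
defined with symmetric extensions in place of generic ones
\cite[Question 8.2]{UsubaSym}. Our aim is to show that neither class has to
satisfy $\ZF$.

If the mantle satisfies $\ZF$, then each of its rank initial segments is an
element of every ground. For a counterexample, we therefore look for a ground
that cannot tell which of its sets belong to all the other grounds. The familiar
way of putting sets into the mantle is to code them cofinally often into the
continuum function. That is of no help here, since every ground can read such a
code and see which sets have been coded. We shall instead use a code that obliges
each ground to contain one of two sets, but leaves it the choice of which.

\subsection{Tails of products and related work}

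Hamkins and L\"owe \cite{HL} determined the modal logic of grounds of Reitz's
\emph{bottomless model} \cite{Reitz}, the extension of $L$ by an Easton product
of the forcings $\Add(\gamma,1)$. Their proof combines two ideas. The first,
which goes back to Reitz, is that every ground contains a tail of the generic
filter, because a set forcing is too small to add the high factors. The second
is that the factors can be omitted independently, so that the presence of an
$L$-generic subset of a given cardinal serves as a control statement. Our
construction rests on the same two ideas. We prescribe which of the control
statements can be made true by a single set of ordinals, and the tail argument
then forces every ground to know something about this prescription.

The closest earlier work is Usuba's. In $\ZF$, he showed that the grounds and
the symmetric grounds are uniformly definable if there is a proper class of
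L\"owenheim--Skolem cardinals \cite{UsubaLS,UsubaSym}; an earlier definability
result under dependent choice is due to Gitman and Johnstone \cite{GJ}. He also
showed that the symmetric mantle satisfies $\ZFC$ if the axiom of choice is
forceable \cite{UsubaSym}, and that choiceless grounds need not be downward
directed \cite[\S\,5]{UsubaLS}. The last fact does not decide our problem: the
mantle of a generic extension of $L$, for instance, is $L$ whether or not the
grounds are directed. In $\ZFC$, the intersection of a \emph{restricted} family
of grounds is known to be less well behaved than the mantle. Choice can fail in
the intersection of the $\sigma$-closed grounds \cite{FHR}, and Lietz
\cite{Lietz} showed that it can fail in the $\kappa$-mantle.

\subsection{The results of this paper}

Our main result is Theorem~\ref{thm:main}, which gives a model $V$ of $\ZF$
whose mantle and symmetric mantle satisfy neither power set nor
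$\Sigma_1$-separation. No large cardinals are needed. The model contains two
subsets $x$ and $y$ of a Suslin tree which differ by a generic branch $z$. Every
ground contains $x$ or $y$, one ground omits $x$, and another omits $y$. As a
result, the mantle contains the part of $x$ above a node exactly when the node is
off the branch. The mantle thus determines $z$, although $z$ is generic over the
two grounds just mentioned.

In \S\,\ref{sec:basic}, we prove the tail lemma in $\ZF$ and a criterion for the
uniform definability of grounds. The criterion applies throughout the generic
multiverse of $V$, so the counterexample does not come from any difficulty in
defining the mantle. The main theorem is proved in \S\,\ref{sec:main}. In
\S\,\ref{sec:compare}, we compare the mantle, the symmetric mantle and the
generic mantle, answering further questions from \cite[\S\,5]{UsubaLS} and
\cite[\S\,8]{UsubaSym}.

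\subsection{Definitions}\label{ssec:def}

Our base theory is $\ZF$. Forcing means set forcing, with the exception of one
Easton product in \S\,\ref{sec:main}. As usual, talk of generic extensions can be
understood as referring to a countable model. An \emph{inner model} is a
transitive class that contains all ordinals and satisfies $\ZF$.

An inner model $W$ of $U$ is a \emph{ground} of $U$ if $U=W[h]$ for some
$W$-generic filter $h$ on a poset in $W$. It is a \emph{symmetric ground} of $U$
if it is a ground of some generic extension of $U$.\footnote{By work of
Grigorieff \cite{Grigorieff}, this says that $U$ is a symmetric extension of
$W$; cf.\ \cite[\S\,4]{UsubaSym}.} We assume neither that $W$ satisfies choice
nor that it is definable in $U$. The \emph{mantle} $\Man$ is the intersection of
all grounds, the \emph{symmetric mantle} $\sMan$ is the intersection of all
symmetric grounds, and the \emph{generic mantle} $\gMan$ is the intersection of
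all grounds of all generic extensions. These classes are transitive, and
\[ \gMan\subseteq\sMan\subseteq\Man . \]
The grounds of $U$ are \emph{uniformly definable} if there is a formula
$\varphi$ such that they are exactly the classes
$\{v\,;\,U\models\varphi(v,s)\}$ for $s\in U$; similarly for symmetric grounds.
The \emph{generic multiverse} of $U$ is its closure under generic extensions and
grounds.

We write $L(X)$ for the least inner model having $X$ as an element. Each of its
members is definable in it from $X$, ordinals and finitely many members of the
transitive closure of $X$. The union of a definable increasing $\Ord$-sequence
of inner models is an inner model, since it is transitive, almost universal and
closed under the G\"odel operations \cite[Theorem 13.9]{Jech}. Sets of
constructible sets are identified with sets of ordinals by means of the canonical
well-ordering of $L$. A function $g:\gamma\to2$ is \emph{fresh} if it is not
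constructible but all of its proper initial segments are.

The following known results will be used in \S\S\,\ref{sec:basic}
and~\ref{sec:main}.

\begin{theorem}\label{thm:known}
The following are provable in $\ZFC$.
\begin{enumerate}
\item[(a)] \textup{(Jensen; \cite[Theorem 18.30]{Jech})} If $0^\#$ does not
exist, then every set of ordinals $b$ is contained in a constructible set of
ordinals of size at most $|b|+\aleph_1$.
\item[(b)] \textup{(Easton; \cite[Lemma 15.19]{Jech})} If $\bbQ$ is
$\lambda^+$-c.c.\ and $\bbP$ is ${\leq}\lambda$-closed, then every subset of
$\lambda$ added by $\bbQ\times\bbP$ is already added by $\bbQ$.
\item[(c)] \textup{(cf.\ \cite{FH})} In $L$, there is a normal Suslin tree with
the \emph{unique branch property}: after forcing with the tree, the generic
branch is its only cofinal branch.
\end{enumerate}
\end{theorem}

\section{Basic results about grounds without choice}\label{sec:basic}

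We begin with the tail argument. It needs no choice, and the forcing does not
have to be well-orderable.

\begin{lemma}\label{lem:tail}
Let $W[h]$ be a generic extension of $W$ by $\bbQ$, and let $\gamma$ be a limit
ordinal such that $W$ has no cofinal partial function from $\bbQ$ to $\gamma$.
If $g:\gamma\to2$ is in $W[h]$ and all proper initial segments of $g$ are in $W$,
then $g\in W$.
\end{lemma}

\begin{proof}
Fix a name $\dot g$ for $g$. For $p\in\bbQ$, let $\beta(p)$ be the least
$\beta<\gamma$ such that $p$ does not decide ``$\dot g(\beta)=1$'', if there is
one. All these ordinals lie below some $\beta^*<\gamma$. Since
$g\rest\beta^*\in W$, some $p\in h$ decides $\dot g\rest\beta^*$. Then
$\beta(p)$ is undefined, and $g$ is definable in $W$ from $p$ and $\dot g$.\qed
\end{proof}

The next lemma is a choiceless form of Hamkins's approximation property
\cite{Hamkins}, on which Laver's proof of ground model definability \cite{Laver}
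is based.\footnote{Jensen's covering theorem is combined with approximation in a
similar way in \cite{Lietz}.} For a set $A\subseteq X\times\Ord$ and a set of
ordinals $a$, let
\[ A^a:=\{(i,\mathrm{otp}(a\cap\xi))\,;\,(i,\xi)\in A\text{ and }\xi\in a\}. \]
We call $A$ \emph{$(\kappa,r)$-approximated} if $A^a\in r$ for every
constructible set of ordinals $a$ of order type less than $\kappa$. This
property is absolute between inner models that contain $A$ and $r$.

\begin{lemma}\label{lem:approx}
Suppose that $0^\#$ does not exist in $W$, that $W[h]$ is a generic extension of
$W$ by $\bbQ$, and that $\kappa>\omega_1^W$ is a cardinal of $W$ such that $W$ has
no surjection from $\bbQ$ onto $\kappa$. Let $X\in W$ and
$r:=\bigcup_{\beta<\kappa}\Pow(X\times\beta)^W$. Then a set
$A\subseteq X\times\Ord$ in $W[h]$ belongs to $W$ if and only if it is
$(\kappa,r)$-approximated.
\end{lemma}

\begin{proof}
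Sets in $W$ are clearly approximated. Conversely, let $A\subseteq X\times\eta$ be
approximated and let $\dot A$ be a name for it. For $p\in\bbQ$, let $\xi(p)$ be
the least $\xi<\eta$ such that $p$ fails to decide ``$(i,\xi)\in\dot A$'' for
some $i\in X$, if there is one. The set $b$ of all these ordinals is in $W$ and
has order type less than $\kappa$. By Theorem~\ref{thm:known}(a), applied in
$L[b]$, it is contained in a constructible set $a$ of order type less than
$\kappa$. Since $A^a\in r$, we have $A\cap(X\times a)\in W$, and so some
$p\in h$ decides $\dot A\cap(X\times a)$. Then $\xi(p)$ is undefined, and
$A\in W$.\qed
\end{proof}

This gives a definition of the grounds in every universe which satisfies the
following statement:
\begin{itemize}
\item[$(*)$] $0^\#$ does not exist, and there is a set $X$ such that every set
belongs to $L(\Pow(X\times\eta))$ for some ordinal $\eta$.
\end{itemize}

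\begin{theorem}\label{thm:def}
If $(*)$ holds in a model of $\ZF$, then it holds throughout its generic
multiverse. In every model of $\ZF+(*)$, the grounds and the symmetric grounds
are uniformly definable.
\end{theorem}

\begin{proof}
Let $W[h]$ be a generic extension of $W$ by $\bbQ$. Since set forcing does not
add $0^\#$, the two models agree on the first clause of $(*)$. Below, $\eta$
ranges over nonzero ordinals.

Suppose that $X$ witnesses $(*)$ in $W$, and choose $\kappa$ and $r$ as in
Lemma~\ref{lem:approx}. Let $X'\in W[h]$ be a transitive set containing $X$, $r$
and $h$. By the lemma, $L(\Pow(X'\times\eta)^{W[h]})$ contains
$\Pow(X\times\eta)^W$. It also contains $h$, so the union of these models is
$W[h]$. Thus $X'$ witnesses $(*)$ in $W[h]$.

Now suppose that $X'$ witnesses $(*)$ in $W[h]$. Take a set of names $X_0\in W$
with $X'\subseteq\{\sigma^h\,;\,\sigma\in X_0\}$, and a transitive set $X\in W$
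containing the poset $\bbQ$ and the sets $X_0$ and $\bbQ\times X_0$. Let
$N:=L(\Pow(X\times\eta)^W)$. Any $\dot A^h\subseteq X'\times\eta$ can be
recovered from $h$ and the set
\[ \{((p,\sigma),\xi)\in(\bbQ\times X_0)\times\eta\,;\,
   p\Vdash(\sigma,\check\xi)\in\dot A\}\in N . \]
Hence $\Pow(X'\times\eta)^{W[h]}\in N[h]$, and so each element of $W$ belongs to
$N[h]$ for some $\eta$. It remains to check that $W\cap N[h]=N$, which we do by
$\in$-induction. Suppose that $w\in W$, $w\subseteq N$ and $w=\sigma^h$ with
$\sigma\in N$. Some $p\in h$ forces $\sigma=\check w$ over $W$. Then
$w=\{v\in N\,;\,p\Vdash\check v\in\sigma\}$, and this set is in $N$ because the
forcing relation for atomic formulas is absolute. Thus $X$ witnesses $(*)$
in~$W$.

For the second claim, let $U\models\ZF+(*)$. For a triple $s=(X,\kappa,r)$ in
$U$, let $D_s(\eta)$ be the set of $(\kappa,r)$-approximated subsets of
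$X\times\eta$ in $U$, and let $U_s:=\bigcup_\eta L(D_s(\eta))$. This is an inner
model, defined uniformly from $s$. Suppose that $W$ is a symmetric ground of $U$,
say $W\subseteq U\subseteq U[g]=W[h]$. By the first claim, some $X$ witnesses
$(*)$ in $W$. If $\kappa$ and $r$ are as in Lemma~\ref{lem:approx}, then
$D_s(\eta)=\Pow(X\times\eta)^W$ for all $\eta$, and so $W=U_s$.

Finally, $U_s$ is a ground if and only if there is a $U_s$-generic filter such
that every set is the value of a name from $U_s$. This is a first-order property
of $s$. So is the property that some poset forces this statement about the
ground model class $U_s$, which says that $U_s$ is a symmetric ground. We obtain
the two uniform definitions by replacing $U_s$ with $U$ whenever the relevant
property fails.\qed
\end{proof}

\section{A mantle that is not a model of $\ZF$}\label{sec:main}

We can now state the main theorem. The model built for it will be used again in
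\S\,\ref{sec:compare}.

\begin{theorem}\label{thm:main}
If $\ZF$ is consistent, then there is a model $V$ of $\ZF$ such that
\begin{enumerate}
\item[(1)] in every model in the generic multiverse of $V$, the grounds and the
symmetric grounds are uniformly definable, and
\item[(2)] the power set axiom and an instance of $\Sigma_1$-separation fail both
in the mantle and in the symmetric mantle of $V$.
\end{enumerate}
\end{theorem}

The proof takes up the rest of this section. We work over $L$.

\subsection{Two generic sets that differ by a branch}

Let $T\in L$ be a tree as in Theorem~\ref{thm:known}(c), with underlying set
$\omega_1^L$, and write $T_t$ for the set of nodes $s\geq t$. Let $\bbC\in L$ be
the forcing with countable partial functions from $T$ to $2$. Let $z\subseteq T$
and $x:T\to2$ be generic over $L$ for $T\times\bbC$, and put $M:=L[z,x]$.

Since $T$ adds no countable sequences, $\bbC$ is still countably closed in
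$L[z]$. Hence every countable set of ordinals in $M$ is constructible. Moreover,
countably closed forcing adds no cofinal branch to an $\omega_1$-tree, so $z$ is
the only cofinal branch of $T$ in $M$.

We identify subsets of $T$ with their characteristic functions, write $+$ for
pointwise addition modulo $2$, and define
\[ y:=x+z . \]
The countable restrictions of $z$ are constructible, so translation by $z$ is an
automorphism of $\bbC$ which lies in $L[z]$. Therefore $y$ is $\bbC$-generic over
every model that contains $z$ and over which $x$ is generic. In particular,
$M=L[x][z]=L[y][z]$.

In $M$, let $Z\subseteq2^T$ be the set of downward closed chains of $T$,
including the empty one. Let $Z_m$ be the set of sums of $m$ elements of $Z$,
with $Z_0=\{\emptyset\}$. The set $Z$ is closed in the product topology, and so
each $Z_m$ is compact. Every element of $Z$ other than $z$ is countable.
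Consequently,
\begin{equation}\label{eq:points}
\text{every }v\in x+Z_m\text{ differs from }x\text{ or from }y
\text{ by a countable set.}
\end{equation}

Let $K\in L$ be the set of finite partial functions from $T$ to $2$. For
$u\in\{x,y\}$ and $m<\omega$, let
\[ B_m(u):=\{k\in K\,;\,k\subseteq v\text{ for some }v\in u+Z_m\}. \]
Thus $B_0(u)$ is the set of finite restrictions of $u$, and the sets $B_m(u)$
increase with $m$. On a finite set $e$, a chain $w\in Z$ agrees either with the
empty chain or with $\{s\,;\,s\leq t\}$, where $t$ is the largest element of
$w\cap e$. So $B_m(u)$ can be computed from these constructible chains alone,
and $\langle B_m(u)\,;\,m<\omega\rangle\in L[u]$. Since $z\in Z$, the two
sequences are interleaved:
\begin{equation}\label{eq:inter}
B_m(x)\subseteq B_{m+1}(y)\quad\text{and}\quad B_m(y)\subseteq B_{m+1}(x).
\end{equation}
They therefore generate the same ideal on $K$. The following lemma shows that
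the large members of this ideal cannot hide both $x$ and $y$.

\begin{lemma}\label{lem:sep}
If $Y\in M$ and $B_0(x)\subseteq Y\subseteq B_m(x)$ for some $m$, then
$x\in L[Y]$ or $y\in L[Y]$.
\end{lemma}

\begin{proof}
Work in $L[Y]$, which satisfies $\ZFC$. For finite $e\subseteq T$, let $C_e$ be
the set of all $v\in2^T$ such that $v\rest d\in Y$ for every $d\subseteq e$. This
set is closed, and it is nonempty because it contains every extension of
$x\rest e$. Also, $C_{e\cup e'}\subseteq C_e\cap C_{e'}$. By compactness, there
is $v\in2^T\cap L[Y]$ all of whose finite restrictions lie in $Y$.

In $M$, the function $v$ is then in the closure of $x+Z_m$, and hence in
$x+Z_m$. By \eqref{eq:points}, it differs from $x$ or from $y$ by a countable
set, and this set is constructible.\qed
\end{proof}

\subsection{The model and two of its grounds}

In $L$, let $R$ be the class of cardinals of the form $\aleph_{\alpha+2}$, and
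let
\[ \bbP:=\prod_{\gamma\in R}\Add(\gamma,1) \]
be the Easton support product. We regard conditions as partial functions from
$\{(\gamma,\beta)\,;\,\beta<\gamma\in R\}$ to $2$. Let $G$ be $\bbP$-generic over
$M$. For $\gamma\in R$, it adds a fresh function $G_\gamma:\gamma\to2$. For a set
of ordinals $E$, we write $G\rest E:=\langle G_\gamma\,;\,\gamma\in E\cap
R\rangle$. We need three facts about this forcing.

\begin{enumerate}
\item[(i)] $M[G]$ satisfies $\ZFC$, also for formulas that mention $G$, and has
the same cardinals and cofinalities as $L$.
\item[(ii)] For $u\in\{x,y\}$ and every $\theta$, the branch $z$ is $T$-generic
over $L[u,G\rest\theta]$, and this model has the same subsets of $\omega_1$ as
$L[u]$. Likewise, $M[G]$ has the same subsets of $\omega_1$ as $M$.
\item[(iii)] For $\gamma\in R$ and every $\theta$, the model
$M[G\rest(\theta\setminus\{\gamma\})]$ has no fresh function on $\gamma$.
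\end{enumerate}

Fact (i) is Easton's theorem \cite[Theorem 15.18]{Jech}, with $T\times\bbC$ as an
additional factor of size $\aleph_1$. For (ii), note that $y$ is generic over
$L[z,G\rest\theta]$ because $x$ is. So $(z,u,G\rest\theta)$ is generic for the
product in both cases, and we can apply the product lemma and
Theorem~\ref{thm:known}(b). For (iii), let $\gamma=\aleph_{\alpha+2}$. By the
$\mathrm{GCH}$ in $L$, the forcing $T\times\bbC\times\bbP\rest\gamma$ has size
$\aleph_{\alpha+1}$, while the product of the factors above $\gamma$ is
${\leq}\gamma$-closed. By Theorem~\ref{thm:known}(b), any function from $\gamma$
to $2$ in the given model lies in $M[G\rest\gamma]$. By Lemma~\ref{lem:tail} with
$W=L$, it is not fresh.

Next, we attach a label from $K$ to each factor. Fix a function $\ell:R\to K$,
definable in $L$, which takes every value on a proper class. For $u\in\{x,y\}$,
let
\[ E_m(u):=\{\gamma\in R\,;\,\ell(\gamma)\in B_m(u)\}. \]
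Let $N$ be one of the models $L[x]$, $L[y]$ and $M$, and let $u\in\{x,y\}$ be an
element of $N$. Define $\cS(N)$ to be the class of all sets of ordinals that
belong to
\[ N[G\rest(E_m(u)\cap\theta)] \]
for some $m<\omega$ and some ordinal $\theta$. By \eqref{eq:inter}, the class
$\cS(M)$ does not depend on whether we use $u=x$ or $u=y$. Put
\[ N^*:=\bigcup_{\eta\in\Ord}L(\cS(N)\cap\Pow(\eta)). \]
The three models that we are interested in are
\[ W_x:=L[x]^*,\qquad W_y:=L[y]^*,\qquad V:=M^* . \]
Their sets of ordinals are identified by a standard homogeneity argument.

\begin{lemma}\label{lem:sets}
The class $N^*$ is an inner model of $M[G]$, and its sets of ordinals are exactly
the members of $\cS(N)$.
\end{lemma}

\begin{proof}
As an increasing union of inner models, $N^*$ is an inner model, and it includes
$\cS(N)$. Write $S:=\cS(N)\cap\Pow(\eta)$ and $E_n:=E_n(u)$, and let $A$ be a set
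of ordinals in $L(S)$. By replacement in $M[G]$, there is $\theta$ such that
\begin{equation}\label{eq:S}
S=\bigcup_{n<\omega}\bigl(\Pow(\eta)\cap N[G\rest(E_n\cap\theta)]\bigr).
\end{equation}
The set $A$ is definable in $L(S)$ from $S$, ordinals and finitely many members
of $S$. These members lie in a single model $N':=N[G\rest(E_m\cap\theta)]$, where
they are definable from $G\rest(E_m\cap\theta)$ and parameters in $N$. Composing
these definitions with \eqref{eq:S}, we get a formula $\varphi$ with parameters
in $N$ such that
\[ \xi\in A\iff N[G\rest\theta]\models\varphi(\xi,G\rest\theta). \]
Suppose that we flip the bits of $G\rest\theta$ on a constructible set of
positions $(\gamma,\beta)$ with $\gamma\notin E_m$. The result $G'$ is again
generic over $N$ and yields the same extension. Neither
$G\rest(E_m\cap\theta)$ nor any of the models in \eqref{eq:S} is changed. So
$\varphi$ defines the same set $A$ from $G'$.

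Let $P\in N'$ be the set of all $p\in\bbP\rest\theta$ that agree with $G$ at
every position $(\gamma,\beta)\in\mathrm{dom}(p)$ with $\gamma\in E_m$. Given
$p\in P$, there is by density a condition in $G$ whose domain includes that of
$p$. So the set of positions at which $p$ disagrees with $G$ is constructible,
and flipping these bits gives a generic $G'$ as above which extends $p$. Hence,
if $p$ forces $\varphi(\xi,\dot G)$ over $N$, then $\xi\in A$. Conversely, if
$\xi\in A$, then this is forced by a condition in $G\rest\theta$, and such a
condition is in $P$. Therefore
\[ A=\{\xi\,;\,p\Vdash\varphi(\xi,\dot G)\text{ for some }p\in P\}\in N' ,\]
and $A\in\cS(N)$.\qed
\end{proof}

In particular, $N^*=\bigcup_\eta L(\Pow(\eta)^{N^*})$. By (i), the model $N^*$
has the same cardinals as $L$, so $0^\#$ does not exist in it. Thus $W_x$, $W_y$
and $V$ satisfy $(*)$, and part (1) of Theorem~\ref{thm:main} follows from
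Theorem~\ref{thm:def}.

\begin{lemma}\label{lem:grounds}
For $u\in\{x,y\}$, the branch $z$ is $T$-generic over $W_u$, and $V=W_u[z]$. In
particular, $z\notin W_u$, $y\notin W_x$ and $x\notin W_y$.
\end{lemma}

\begin{proof}
By \eqref{eq:S}, we have
$L[u]\subseteq W_u\subseteq\bigcup_\theta L[u,G\rest\theta]$. So by (ii), $z$ is
generic over $W_u$, and $W_u$ has the same bounded subsets of $\omega_2$ as
$L[u]$. Let $r\in L[u]$ be the set of these subsets.

Every subset of $\eta$ in a generic extension by $z$ has the form
$\{\xi\,;\,(\xi,t)\in\tau\text{ for some }t\in z\}$, where
$\tau\subseteq\eta\times T$ is in the ground model. Moreover,
$M[G\rest(E_m(u)\cap\theta)]$ is the generic extension of
$L[u][G\rest(E_m(u)\cap\theta)]$ by $z$. Together with Lemma~\ref{lem:sets},
this shows that the sets of ordinals of $W_u[z]$ are exactly the members of
$\cS(M)$. Hence $\Pow(\eta)^V=\Pow(\eta)^{W_u[z]}$ for all $\eta$, and so
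$V\subseteq W_u[z]$.

For the other inclusion, apply Lemma~\ref{lem:approx} to $W_u\subseteq W_u[z]$,
with $\kappa=\omega_2$ and $X$ a singleton. It shows that $\Pow(\eta)^{W_u}$ is
the set of $(\omega_2,r)$-approximated members of $\Pow(\eta)^V$. As $r\in V$,
this set belongs to $V$. Thus $W_u\subseteq V$, and since $z\in V$, we get
$W_u[z]\subseteq V$. The last assertion holds because $T$ is atomless and
$z=x+y$.\qed
\end{proof}

\subsection{Every ground contains one of the two sets}

We now apply the tail argument to all labels at once.

\begin{lemma}\label{lem:either}
Let $W$ be an inner model of $V$ such that $W_x\subseteq W[h]$ for some generic
extension $W[h]$ of $W$. Then $x\in W$ or $y\in W$.
\end{lemma}

\begin{proof}
Let $\bbQ\in W$ be the forcing for which $h$ is generic. Choose a constructible
sequence $\langle\gamma_k\,;\,k\in K\rangle$ in $R$ such that $\ell(\gamma_k)=k$
and each $\gamma_k$ is larger than the cardinality of $\bbQ$ in $M[G]$. The
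function
\[ f:=\langle G_{\gamma_k}\,;\,k\in B_0(x)\rangle \]
belongs to $W_x$, and so it has a $\bbQ$-name $\dot f\in W$. Working in $W$,
define
\begin{align*}
F_k&:=\{g:\gamma_k\to2\,;\,g\text{ is fresh and some }p\in\bbQ
        \text{ forces }\dot f(k)=\check g\},\\
Y&:=\{k\in K\,;\,F_k\neq\emptyset\}.
\end{align*}
By (ii), we have $Y\in M$. We shall show that
$B_0(x)\subseteq Y\subseteq B_m(x)$ for some $m$. Since $L[Y]\subseteq W$, the
conclusion then follows from Lemma~\ref{lem:sep}.

Let $k\in B_0(x)$. The cardinal $\gamma_k$ is regular in $M[G]$ and
$W\subseteq M[G]$, so $W$ has no cofinal partial function from $\bbQ$ to
$\gamma_k$. By Lemma~\ref{lem:tail}, $G_{\gamma_k}\in W$. Some condition in $h$
then forces that $\dot f(k)$ is this function. So $G_{\gamma_k}\in F_k$ and
$k\in Y$.

For the upper bound, consider
\[ A:=\{(k,g\rest\beta)\,;\,k\in K,\ g\in F_k,\ \beta<\gamma_k\}. \]
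This is a set of constructible sets, and it belongs to $W\subseteq V$. By
Lemma~\ref{lem:sets}, there are $m$ and $\theta$ with
$A\in M[G\rest(E_m(x)\cap\theta)]$. Let $k\in Y$ and $g\in F_k$. Each condition
of $\bbQ$ contributes at most one element to $F_k$, so $|F_k|<\gamma_k$ in
$M[G]$. Hence there is $\beta<\gamma_k$ such that $g$ is the only element of
$F_k$ extending $g\rest\beta$. It follows that
\[ g=\bigcup\{s\,;\,(k,s)\in A\text{ and }g\rest\beta\subseteq s\}\in L[A]. \]
If $k$ were not in $B_m(x)$, then $\gamma_k$ would not be in $E_m(x)$, and the
fresh function $g$ would lie in $M[G\rest(\theta\setminus\{\gamma_k\})]$. This
contradicts (iii). Thus $Y\subseteq B_m(x)$.\qed
\end{proof}

\subsection{The failure of power set and separation}

\begin{proof}[of Theorem~\ref{thm:main}]
Part (1) has already been shown. For part (2), let $\mathbb{X}$ be either the
mantle or the symmetric mantle of $V$. Lemma~\ref{lem:either} applies to every
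symmetric ground of $V$, and $W_x$ and $W_y$ are grounds by
Lemma~\ref{lem:grounds}. So
\begin{equation}\label{eq:between}
L[x]\cap L[y]\subseteq\mathbb{X}\subseteq W_x\cap W_y .
\end{equation}
Let $t\in T$. If $t\notin z$, then $T_t$ is disjoint from $z$, and
$x\rest T_t=y\rest T_t$ belongs to $L[x]\cap L[y]$. If $t\in z$, then $z$ is the
downward closure of $(x+y)\rest T_t$. As $z$ lies in neither $W_x$ nor $W_y$, we
get
\begin{equation}\label{eq:onbranch}
x\rest T_t\notin W_y\quad\text{and}\quad y\rest T_t\notin W_x
\qquad\text{for all }t\in z.
\end{equation}
Altogether, $x\rest T_t\in\mathbb{X}$ if and only if $t\notin z$.

Suppose that $T\times2$ had a power set $D$ in $\mathbb{X}$. By transitivity,
$D=\Pow(T\times2)\cap\mathbb{X}$, and so
\[ z=\{t\in T\,;\,x\rest T_t\notin D\}. \]
Since $x$ and $D$ are both in $W_x$, this gives $z\in W_x$, a contradiction.
Thus the power set axiom fails in $\mathbb{X}$.

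For separation, let $J$ be the set of all $c\in\bbC$ for which there is $m$ such
that every finite restriction of $c$ lies in $B_m(x)$. By \eqref{eq:inter}, the
same set is obtained from $y$. So $J\in L[x]\cap L[y]\subseteq\mathbb{X}$. Let
$\psi(t)$ be the statement
\begin{quote}
``there is $v:T_t\to2$ such that $v\rest e\in J$ for every
$e\in([T]^{\leq\omega})^L$''.
\end{quote}
This is a $\Sigma_1$ formula with parameters in $\mathbb{X}$. We claim that
$\mathbb{X}\models\psi(t)$ if and only if $t\notin z$.

If $t\notin z$, then $x\rest T_t$ is a witness. Conversely, let $v\in\mathbb{X}$
be a witness, and note that $v\in M$ by (ii). There is a single $m$ such that all
finite restrictions of $v$ lie in $B_m(x)$. Otherwise, we could choose a
counterexample for each $m$ in $M$, and the union of their domains would be a
countable, hence constructible, set $e$ with $v\rest e\notin J$. By compactness,
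$v$ extends to an element of $x+Z_m$. By \eqref{eq:points}, it differs from
$x\rest T_t$ or from $y\rest T_t$ by a constructible set. So one of these two
functions lies in $W_x\cap W_y$, and $t\notin z$ by \eqref{eq:onbranch}.

Thus $\psi$ defines $T\setminus z$ over $\mathbb{X}$. This set is not in $W_x$,
and so it is not in $\mathbb{X}$.\qed
\end{proof}

The complexity in part (2) cannot be lowered, since any intersection of inner
models satisfies $\Delta_0$-separation. Note also that the uniform definability
in part (1) comes from $(*)$ and not from L\"owenheim--Skolem cardinals, and that
the construction does not attempt to preserve dependent choice. We leave open
whether these stronger hypotheses make a difference:

\begin{question}
Is the mantle, or the symmetric mantle, a model of $\ZF$ if dependent choice
holds, or if there is a proper class of L\"owenheim--Skolem cardinals?
\end{question}

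\section{Comparing the three mantles}\label{sec:compare}

In $\ZFC$, the mantle is invariant under forcing and coincides with the generic
mantle \cite{FHR,UsubaDDG}. Usuba asked whether, in $\ZF$, the generic mantle
still coincides with the mantle \cite[\S\,5]{UsubaLS} or with the symmetric
mantle \cite[Question 8.3]{UsubaSym}, and whether the symmetric mantle can be
strictly smaller than the mantle \cite[\S\,8]{UsubaSym}. We show that each of the
inclusions $\gMan\subseteq\sMan\subseteq\Man$ can be strict. Both models below
satisfy $(*)$, so Theorem~\ref{thm:def} applies to them.

\begin{theorem}\label{thm:gs}
If $\ZF$ is consistent, then there is a model of $\ZF$ in which
$\gMan\neq\sMan$, and in which a forcing of size $\aleph_1$ removes a set from
both the mantle and the symmetric mantle.
\end{theorem}

\begin{proof}
We use the model $W_x$. By Lemma~\ref{lem:either}, each of its symmetric grounds
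contains $x$ or $y$. Since $y\notin W_x$, all of them contain $x$. So $x$ belongs
to the symmetric mantle of $W_x$, and hence to its mantle. On the other hand, the
generic extension $W_x[z]=V$ has the ground $W_y$, which omits $x$. So $x$ is
neither in the mantle or symmetric mantle of $W_x[z]$ nor in the generic mantle
of $W_x$.\qed
\end{proof}

The other inclusion can be made strict without class forcing. The proof is a
short combination of known theorems, which we state where they are used.

\begin{theorem}\label{thm:sm}
If $\ZF$ is consistent, then there is a model of $\ZF$ in which $\sMan=L$ and the
mantle contains a nonconstructible real.
\end{theorem}

\begin{proof}
Let $s$ be a Sacks real over $L$, let $H$ be generic over $L[s]$ for
$\Add(\omega_2,\omega_3)^{L[s]}$, and let $U:=L(\Pow(\omega_2))^{L[s][H]}$.
Choice fails in $U$. Indeed, a well-ordering of $\Pow(\omega_2)$ in $U$ would be
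definable in $L[s][H]$ from ordinals and one subset of $\omega_2$. That subset is
added by a proper initial segment of $H$, and by the homogeneity of the remaining
forcing, all subsets of $\omega_2$ would be added by that initial segment.

By Grigorieff's theorem \cite[Theorem B]{Grigorieff}, a generic extension of $L$
is also a generic extension of each of its inner models of the form $L(X)$. So
$L$ is a symmetric ground of $U$, and the symmetric mantle of $U$ is $L$.

Now let $W$ be a ground of $U$. As forcing preserves choice, $W\neq L$. Two inner
models with the same sets of ordinals are equal if one of them satisfies choice
\cite[Theorem 13.28]{Jech}, so $W$ contains a nonconstructible set of ordinals
$A$. The extension $L\subseteq L[s][H]$ is by a nontrivial forcing of size
$\aleph_1$ followed by ${\leq}\omega_1$-closed forcing. By
\cite[Lemma 13]{Hamkins}, it therefore has the $\omega_2$-approximation
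property, which gives a set $a\in L$ of size at most $\aleph_1$ with
$A\cap a\notin L$. By closure, $A\cap a\in L[s]$. Every nonconstructible set of
ordinals in $L[s]$ constructs $s$ \cite[Theorem 15.34]{Jech}, so $s\in W$. Hence
$s$ belongs to the mantle of $U$.\qed
\end{proof}

\end{document}
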